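\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypM}{Hypothesis M}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qbar{\overline{\mathbb Q}}
\def\z{{\zeta}}
\def\hh{{\widehat h}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Perfect power denominators]{Uniform bounds for perfect power
denominators on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Write $x(P)=A_P/B_P^2$ for a rational point $P$ on an elliptic curve
of discriminant $\Delta$. Everest, Reynolds and Stevens proved that,
for fixed $f>1$, only finitely many $B_P$ are $f$-th powers. We prove
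that there are at most $(f|\Delta|)^\theta$ such points, with $\theta$
an absolute constant, and give a sharper bound for even $f$. Assuming
a recently announced height bound for plane curves, we also let $f$
vary. On a minimal equation, a subgroup of rank $r$ then has at most
$\theta^{r+1}$ points with $B_P$ a perfect power, these points have
height $O(\log|\Delta|)$, and no elliptic divisibility sequence
contains a perfect power beyond an absolute index. For doubles of
rational points, the $abc$ inequality over $\Q$ suffices and gives more.
\end{abstract}

\maketitle

Consider an elliptic curve $E$ with equation
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Z,
\end{equation}
and write $\Delta$ for the discriminant of this equation. Our notation
for elliptic curves follows \cite{AEC}. Each non-zero $P\in E(\Q)$ has
$x(P)=A_P/B_P^2$ with $A_P,B_P$ coprime integers and $B_P\ge1$. Our
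subject is the equation
\begin{equation}\label{main}
B_P=bz^f,
\end{equation}
in which $b,z\ge1$ and $f\ge2$ are integers.

Everest, Reynolds and Stevens \cite{ERS} showed that, once $b$ and $f$
are fixed, \eqref{main} holds for only finitely many $P$. Their theorem
bounds neither the number of solutions nor their size. For points in
the image of an isogeny, with $B_P$ a power of a prime, they obtained
the bound $\theta^{(r+1)\omega(\Delta)}$ for the number of solutions.
Here $r$ is the rank and $\omega$ counts distinct prime factors. Our
first result bounds the number of solutions with no isogeny and no
condition on $z$. Let $s$ be the $\mathbb F_2$-dimension of the
$2$-Selmer group of $E$.

\begin{theorem}\label{count}
There is a computable absolute constant $\theta$ such that, for every
equation \eqref{weier}, every $b\ge1$ and every $f\ge2$, at most
\[
(bf|\Delta|)^{\theta}
\]
points $P\in E(\Q)$ satisfy \eqref{main} for some $z$. If $f$ is even,
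their number is also at most $\theta^{\,s+\omega(b\Delta)}$.
\end{theorem}

This theorem is unconditional. The main point is that $\theta$ does not
depend on $f$, although the genus of the curves behind \eqref{main}
grows with~$f$.

One would most like a bound which covers all exponents together and
depends on nothing but the rank. We deduce such a bound from the
following statement, where $h$ is the logarithmic Weil height.

\begin{hypM}
For each $d$ there is a constant $c(d)$ with the following property.
Let $F\in\Q[U,V]$ be absolutely irreducible of total degree at most
$d$, with coefficients of height at most $\eta$, and suppose that the
curve $F=0$ has geometric genus at least $2$. Then every rational
solution of $F(u,v)=0$ satisfies $\max\{h(u),h(v)\}\le c(d)(1+\eta)$.
\end{hypM}

This has been announced by Alp\"oge and an anonymous collaborator, with
the explicit bound $(15d)^{2\cdot10^9}(1+\eta)+(15d)^{4\cdot10^{16}}$.
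We take the statement from \cite[\S2.1]{Asi}, which also records a
report by Sutherland that a formal proof has been checked. We have not
seen a proof, so we keep it as a hypothesis. Throughout, $1$ counts as
a perfect power.

\begin{theorem}\label{uniform}
Assume Hypothesis M. There is an absolute constant $\theta$, computable
from the numbers $c(d)$, such that the following hold whenever
\eqref{weier} is minimal.
\begin{enumerate}
\item Every solution of \eqref{main}, whatever the value of $f\ge2$,
has canonical height $\hh(P)\le\theta\log(b|\Delta|)$.
\item A subgroup of $E(\Q)$ of rank $r$ contains at most $\theta^{r+1}$
points $P$ for which $B_P$ is a perfect power.
\item If $P$ has infinite order and $n>\theta$, then $B_{nP}$ is not a
perfect power.
\end{enumerate}
\end{theorem}

The proof of (1) shows that $f\ll\log(b|\Delta|)$ when $z>1$. This
order of magnitude is attained.

\begin{example}
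Let $k=3^f$. The equation $y^2+ky=x^3+x$ has $c_4=-48$ and
$\Delta=-27k^4-64$, so it is minimal. The point $P=(0,0)$ has
$x(2P)=1/k^2$, and so $B_{2P}=3^f$.
\end{example}

Our last theorem uses instead the \emph{$abc$ inequality over $\Q$}:
for each $\varepsilon>0$ there is a constant $K_\varepsilon$ such that
non-zero coprime integers with $a+b=c$ satisfy
\[
\max\{|a|,|b|,|c|\}\le K_\varepsilon\rad(abc)^{1+\varepsilon}.
\]
A proof of this, over every number field, has been released by OpenAI
\cite{OAI}; see \cite[\S5]{H10}. We have not verified it, and again we
state the dependence explicitly. An integer is \emph{powerful} if no
prime divides it exactly once.

\begin{theorem}\label{doubles}
Assume the $abc$ inequality over $\Q$. There is an absolute constant
$\theta$ such that the following hold whenever \eqref{weier} is minimal.
\begin{enumerate}
\item A subgroup of $2E(\Q)$ of rank $r$ contains at most
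$\theta^{r+1}$ points $P$ for which $B_P$ is powerful.
\item If $P\in E(\Q)$ has infinite order and $n>\theta$ is even, then
some prime divides $B_{nP}$ exactly once and divides no $B_{jP}$ with
$1\le j<n$.
\end{enumerate}
\end{theorem}

We have not been able to deduce Theorem \ref{uniform} from the $abc$
inequality alone, or to extend Theorem \ref{doubles} to all of $E(\Q)$.
The question of prime values of $B_P$ is not addressed here.

\subsection{Varying Exponents}
Work since \cite{ERS} has mainly fixed $E$ and a non-integral point
$P$, and has sought to bound $f$ in the elliptic divisibility sequence
$(B_{nP})$ by the modular method. Reynolds \cite{Rey} did this when
$B_P$ is divisible by $2$ or $3$, and for Mordell curves. Alfaraj
\cite{Alf} treated the curves $y^2=x^3+ax$ with $a>0$. Nowroozi and
Siksek \cite{NS} treated the case where $\Delta>0$ and $P$ lies on the
real identity component. For function fields see \cite{CR}.

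It was already noted in the published version of \cite{ERS} that the
$abc$ conjecture over number fields allows $f$ to vary. Thus \cite{OAI}
gives finiteness on each single curve. That deduction applies $abc$ in
a number field which changes with the curve, so it yields none of the
uniform bounds above. For a single sequence, the use of $abc$ to
control the multiplicities of primitive divisors goes back to Silverman
\cite{SilW} and to Cornelissen and Zahidi \cite{CZ}.

For fixed $f$, the uniform Mordell theorem of Dimitrov, Gao, Habegger
and K\"uhne \cite{DGH,Kuh} can be inserted into the argument of
\cite{ERS}, with constants that depend on $f$. Theorem \ref{count} uses
its explicit form, due to Yu, Yuan and Zhou \cite{YYZ}, together with a
rank estimate that is linear in the genus.

Section \ref{seccount} proves Theorem \ref{count}. Section
\ref{secuniform} proves Theorem \ref{uniform} by placing each solution
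on a plane curve over $\Q$ of bounded degree and small height. Section
\ref{secdoubles} proves Theorem \ref{doubles}. Implied constants are
absolute unless a subscript says otherwise.

\section{Proof of Theorem \ref{count}}\label{seccount}

We use the following result \cite[Theorem 1.3]{YYZ}. If $C$ is a smooth,
projective, geometrically connected curve of genus $g\ge2$ over a
number field $k$, with Jacobian $J$, then
\begin{equation}\label{yyz}
\#C(k)\le10^{13}g^8\Bigl(1+\frac{3\log g}{g}\Bigr)^{\rank J(k)}.
\end{equation}

Let $\ell$ be the least prime factor of $f$. Put $n=\ell$ if
$\ell\ge5$ and $n=2\ell$ otherwise, so that $n\mid2f$. Put
$M=6b|\Delta|$ and let $S$ be the set of primes dividing $M$. Since
$|\Delta|>1$, we have $\#S\ll\omega(b\Delta)$. Let
$\alpha_1,\alpha_2,\alpha_3$ be the roots of
\[
X^3+b_2X^2+8b_4X+16b_6,
\]
where $b_2,b_4,b_6$ are the usual quantities attached to \eqref{weier}.
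This cubic has discriminant $2^8\Delta$. Hence
$K=\Q(\alpha_1,\alpha_2,\alpha_3)$ is unramified outside $S$, a phrase
which will always refer to finite primes only.

\subsection{Kummer Groups}
For a number field $k$, let $k(S,m)$ be the group of classes in
$k^*/k^{*m}$ whose valuation is divisible by $m$ at each prime not
above $S$. Write $D_k$ for the discriminant, $h_k$ for the class
number, and $S_k$ for the set of primes of $k$ above $S$.

At most $T^2\z_k(2)\le2^{[k:\Q]}T^2$ ideals have norm at most $T$, so
Minkowski's bound gives $h_k\le2^{[k:\Q]}|D_k|$. For a prime $p$, the
group $k(S,p)$ is an extension of the $p$-torsion of the $S$-class
group by the $S$-units modulo $p$-th powers. Therefore
\begin{equation}\label{kummer}
\dim_{\mathbb F_p}k(S,p)\le2[k:\Q]+\#S_k+\frac{\log|D_k|}{\log p},
\end{equation}
and the same holds for any other finite set of primes in place of $S$.

Put $d(k)=\dim_{\mathbb F_2}k(S,2)$. If $k$ has bounded degree and is
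unramified outside $S$, the exponent of each prime in $D_k$ is bounded.
For such fields,
\begin{equation}\label{smallfield}
\log|D_k|\ll\log M,\qquad \log h_k\ll\log M,\qquad d(k)\ll\log M.
\end{equation}
For even $f$ we need a comparison with the Selmer group, of the kind
found in \cite{BK}.

\begin{lemma}\label{selmer}
If $k$ is obtained from $K$ by a bounded number of successive quadratic
extensions unramified outside $S$, then $d(k)\ll s+\#S$.
\end{lemma}

\begin{proof}
For any number field $k_0$, the Galois group of the maximal pro-$2$
extension of $k_0$ unramified outside $S$ has $d(k_0)$ generators. If
$k_1/k_0$ is quadratic and unramified outside $S$, the corresponding
group for $k_1$ is a subgroup of index $2$. Schreier's bound gives
$d(k_1)\le2d(k_0)$.

If the cubic is reducible then $[K:\Q]\le2$, and we are done because
$d(\Q)=\#S+1$. Otherwise put $k_0=\Q(\alpha_1)$, so that
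$[K:k_0]\le2$. The group $H^1(\Q,E[2])$ is the kernel of the norm from
$k_0^*/k_0^{*2}$ to $\Q^*/\Q^{*2}$. Consider the classes in $k_0(S,2)$
which have square norm and are squares at all places above
$S\cup\{\infty\}$. They form a subspace of codimension $O(\#S)$. Each
is locally trivial at $S\cup\{\infty\}$ and unramified elsewhere, so it
belongs to the $2$-Selmer group. Hence $d(k_0)\le s+O(\#S)$.
\end{proof}

\subsection{Passage to Fermat Curves}
We discard the at most three points of order $2$. The next lemma keeps
count of the choices made in Siegel's factorization, which was used in
\cite{ERS} and, in the present normalization, in \cite{NS}.

\begin{lemma}\label{classes}
There is a set of at most $(\ell M)^{O(1)}$ triples $(L,\beta,\gamma)$
with the following properties. Each $L$ is a number field of degree at
most $24$ unramified outside $S$, and $\beta,\gamma\in L^*$ represent
classes in $L(S,n)$. To each solution $P$ of \eqref{main} is attached a
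number $\lambda$, which determines $x(P)$, such that for one of the
triples
\[
\lambda\in\beta L^{*n},\qquad 1-\lambda\in\gamma L^{*n}.
\]
If $\ell=2$, the number of triples is also at most $2^{O(s+\#S)}$.
\end{lemma}

\begin{proof}
Write $A=A_P$ and $B=B_P$, and choose $z_i$ with
$z_i^2=4A-\alpha_iB^2$. Then $z_1z_2z_3=\pm4B^3(2y+a_1x+a_3)$ is a
non-zero integer, and
\begin{equation}\label{rel}
z_i^2-z_j^2=(\alpha_j-\alpha_i)B^2,\qquad
\alpha_jz_i^2-\alpha_iz_j^2=4(\alpha_j-\alpha_i)A.
\end{equation}
So the $z_i^2$ are pairwise coprime outside $S$ and have square
product, and hence they lie in $K(S,2)$. The field $L=K(z_1,z_2)$
contains $z_3$, has degree at most $24$ and is unramified outside $S$.
There are at most $2^{2d(K)}\le M^{O(1)}$ possibilities for it.

Fix $L$, a normalized discrete valuation $v$ of $L$, and $i\ne j$. Let
$\mu\ge0$ be the smaller of $v(z_i-z_j)$ and $v(z_i+z_j)$. Both
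$v(2z_i)$ and $v(2z_j)$ are at least $\mu$. As $A$ and $B$ are coprime,
\eqref{rel} gives $2\mu\le v(16(\alpha_j-\alpha_i))$. By \eqref{main}
and \eqref{rel}, the number $v(z_i-z_j)$ is congruent modulo $n$ to one
of
\[
\mu,\qquad v(\alpha_j-\alpha_i)+2v(b)-\mu.
\]
Both have absolute value at most $4v(M)$, because
$(\alpha_j-\alpha_i)^2$ divides $2^8\Delta$. Thus
$(z_i-z_j)=\fa\fb^n$ for fractional ideals $\fa$ and $\fb$, where
$M^4\fa$ is an integral ideal dividing $M^8$.

There are $M^{O(1)}$ choices for $\fa$ and $h_L$ choices for the ideal
class of $\fb$, and there are at most $n^{24}$ units modulo $n$-th
powers. So $z_i-z_j$ lies in one of $(\ell M)^{O(1)}$ classes of
$L(S,n)$. Put
\[
\lambda=\frac{z_1-z_2}{z_1-z_3},\qquad\text{so that}\qquad
1-\lambda=\frac{z_2-z_3}{z_1-z_3}.
\]
Taking one triple for each field and pair of classes that occurs, we
obtain the first count.

If $\ell=2$, the kernel of $L(S,4)\to L(S,2)$ consists of squares of
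representatives of $L(S,2)$. Hence $\#L(S,4)\le2^{2d(L)}$, and Lemma
\ref{selmer} gives the second count.

Finally put $t=(z_1-z_3)/B$. By \eqref{rel},
\[
\frac{2z_1}{B}=t+\frac{\alpha_3-\alpha_1}{t}
=\lambda t+\frac{\alpha_2-\alpha_1}{\lambda t}.
\]
Since $\lambda\ne1$, the second equality determines $t^2$ from
$\lambda$. The first then determines $z_1^2/B^2=4x(P)-\alpha_1$.
\end{proof}

It remains to fix a triple and count the values of $\lambda$.

\subsection{The Case $\ell\ge5$}
Distinct values of $\lambda$ give distinct $L$-rational points on the
smooth projective curve
\[
C:\quad \beta\gamma y^\ell=\lambda(1-\lambda).
\]
The form $(2\lambda-1)^2=1-4\beta\gamma y^\ell$ shows that $C$ has genus
$g=(\ell-1)/2$. It also shows, after rescaling $y$ locally, that $C$
has good reduction outside $S'=S\cup\{\ell\}$. We estimate the rank of
its Jacobian $J$ by the descent which Faddeev introduced for Fermat
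curves; see \cite{PS} for a general account.

Let $\z$ be a primitive $\ell$-th root of unity and put $L'=L(\z)$. The
automorphism $y\mapsto\z y$ gives an action of $\Z[\z]$ on $J$ over
$L'$. The isogeny $1-\z$ has degree $\ell$, and its kernel is generated
by the rational class $(0,0)-\infty$. The Kummer sequence therefore
embeds $J(L')/(1-\z)J(L')$ in $L'(S',\ell)$. So $V=J(L')\otimes\Q$
satisfies
\[
\dim_{\Q(\z)}V\le\dim_{\mathbb F_\ell}L'(S',\ell).
\]
The group $\Gal(L'/L)$ acts faithfully on $\Q(\z)$ and semilinearly on
$V$, with invariants $J(L)\otimes\Q$. By Galois descent,
$\dim_\Q V=[L':L]\rank J(L)$. Since $[L':L]\ge(\ell-1)/24$, we get
\[
\rank J(L)\le24\dim_{\mathbb F_\ell}L'(S',\ell).
\]

We now apply \eqref{kummer} to $L'$ and $S'$. We have
$[L':\Q(\z)]\le24$, so at most $24$ primes lie above $\ell$. A prime
$p\ne\ell$ has order at least $\log\ell/\log p$ modulo $\ell$, so at
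most $24\ell\log p/\log\ell$ primes of $L'$ lie above it. The root
discriminant of a compositum is at most the product of the root
discriminants, so $\log|D_{L'}|\ll\ell\log(\ell M)$ by
\eqref{smallfield}. Together these give
\[
\rank J(L)\ll\frac{\ell}{\log\ell}\,\log(\ell M).
\]
As $(\log g)/g\ll(\log\ell)/\ell$, the bound \eqref{yyz} yields
$\#C(L)\le(\ell M)^{O(1)}$.

\subsection{The Cases $\ell=2,3$}
Here $n$ is $4$ or $6$. Distinct values of $\lambda$ give distinct
points of the Fermat curve $X^n+Y^n=1$ over
$k=L(\beta^{1/n},\gamma^{1/n})$. This curve has genus $g=3$ or $10$,
and its Jacobian $J$ has good reduction outside $6$. The field
$k'=k(J[2])$ has bounded degree and is unramified outside $S$. The
Kummer sequence for multiplication by $2$ gives
\[
\rank J(k')\le2g\,d(k')\ll\log M.
\]
By \eqref{yyz} there are $M^{O(1)}$ values of $\lambda$. With Lemma
\ref{classes}, this completes the proof of the first bound.

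When $\ell=2$, take instead $k'=k(\sqrt{-1},\sqrt2)$, to which Lemma
\ref{selmer} applies. The three quotients of the Fermat quartic by sign
changes are $y^2=1-x^4$ (twice) and $y^2=1+x^4$, and $J$ is isogenous to
the product of their Jacobians. Each of these has good reduction
outside $2$ and has all its $2$-torsion defined over $k'$. Hence
\[
\rank J(k')\le6d(k')\ll s+\#S.
\]
Now \eqref{yyz} and Lemma \ref{classes} give the second bound.
\hfill$\square$

\section{Proof of Theorem \ref{uniform}}\label{secuniform}

\subsection{Heights}\label{heights}
Let $N$ be the conductor of $E$ and put $H=\max\{|c_4|^3,c_6^2\}$. Since
$1728\Delta=c_4^3-c_6^2$, we have $H\ge864|\Delta|$. The substitution
$X=36x+3b_2$ leads to the short equation
\begin{equation}\label{short}
Y^2=X^3+k_4X+k_6,\qquad k_4=-27c_4,\quad k_6=-54c_6.
\end{equation}
On this equation a point $P$ takes the form $(A/B^2,C/B^3)$ in lowest
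terms, where $B=B_P/\gcd(6,B_P)$. We write $h(P)=h(X(P))$ and normalize
the canonical height by $\hh(P)=\lim4^{-j}h(2^jP)$. By \cite{SilD},
\begin{equation}\label{diff}
\hh(P)=h(P)+O(\log H).
\end{equation}

\begin{lemma}\label{packing}
Suppose that all minimal equations satisfy
\begin{equation}\label{szpiro}
\log H\ll\log N.
\end{equation}
Then, for a minimal equation, $\log H\ll\log|\Delta|$, and every
rational point of infinite order has $\hh(P)\gg\log H$. Moreover, for
each $\kappa$, a subgroup of $E(\Q)$ of rank $r$ has at most
$O_\kappa(1)^{r+1}$ points with $\hh(P)\le\kappa\log H$.
\end{lemma}

\begin{proof}
The first claim holds because $N\mid\Delta$. Hindry and Silverman
\cite{HS} proved that points of infinite order satisfy
$\hh(P)\ge c\log|\Delta|$, where $c>0$ is computable from an upper bound
for $\log|\Delta|/\log N$. This ratio is bounded by \eqref{szpiro},
which gives the second claim.

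Thus, for the norm $\hh^{1/2}$, the subgroup modulo torsion is a
lattice with minimal distance $\gg(\log H)^{1/2}$. The third claim
follows by comparing volumes of balls, since the torsion subgroup has
order at most $16$ by Mazur's theorem.
\end{proof}

\subsection{Quartic Forms}
The following lemma is a version of classical $2$-descent by binary
quartics \cite{BSD}. We include a proof because we need to control both
the coefficients and the value represented.

\begin{lemma}\label{quartic}
Let $P\in E(\Q)$ be non-zero. There are an integral binary quartic form
$g$ and coprime integers $u,v$ such that
\[
g(u,v)=B_P^2,\qquad h(P)\le4\log\max\{|u|,|v|\}+O(\log H).
\]
The form has non-zero discriminant, non-zero leading coefficient, and
coefficients of size $O(H^{1/2})$.
\end{lemma}

\begin{proof}
Let $P=(X,Y)=(A/B^2,C/B^3)$ on \eqref{short}. The form
\[
g_P(U,V)=U^4-6XU^2V^2+8YUV^3-(3X^2+4k_4)V^4
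\]
has classical invariants $I=-48k_4$ and $J=-1728k_6$, so its
discriminant is non-zero. Choose $t\in\Z$ with $At\equiv C\pmod{B^6}$.
The form $B^{-2}g_P(BU+tV/B,V)$ has the same invariants. Its
coefficients are $B^2$, $4t$ and
\[
\frac{6(t^2-A)}{B^2},\quad
\frac{4(t^3-3At+2C)}{B^4},\quad
\frac{t^4-6At^2+8Ct-3A^2-4k_4B^4}{B^6}.
\]
Equation \eqref{short} gives $A(t^2-A)\equiv k_4B^4\pmod{B^6}$, and in
particular $B^4\mid t^2-A$. Modulo $B^6$, the last two numerators are
\[
4t(t^2-A)\qquad\text{and}\qquad(t^2-A)^2+4A(t^2-A)-4k_4B^4.
\]
Hence all the coefficients are integers.

Multiply this form by $e^2$, where $e=\gcd(6,B_P)$, and call the result
$g$. Then $g(1,0)=B_P^2$, and the Hessian $g_{UV}^2-g_{UU}g_{VV}$ takes
the value $144e^4A$ at $(1,0)$. We shall find a
$\mathrm{GL}_2(\Z)$-equivalent form with coefficients $O(H^{1/2})$. That
form and its Hessian take the same two values at a coprime pair
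$(u,v)$, which bounds $|A|$ and $B^2$ as required.

Over $\mathbb R$, write $g$ as a product of two quadratic forms, some
linear combination of which is definite. This is immediate if $g$ has a
non-real root; otherwise pair adjacent roots. Diagonalizing the two
forms together and rescaling the variables, we get $g=g^*\circ\tau$,
where $\tau$ is a real matrix of determinant $\pm1$ and
\[
g^*=\alpha U^4+\beta U^2V^2\pm\alpha V^4.
\]
The invariants of $g^*$ satisfy $I=\beta^2\pm12\alpha^2$ and
$J=6\beta I-8\beta^3$. They equal those of $g$, so
$|\alpha|,|\beta|\ll R$ with $R=H^{1/6}$.

Take a basis $e_1,e_2$ of the lattice $\tau\Z^2$ with $|e_1|\le|e_2|$
and $|e_1||e_2|\ll1$. The form $g^*(Ue_1+Ve_2)$ is
$\mathrm{GL}_2(\Z)$-equivalent to $g$, and its coefficient of
$U^{4-i}V^i$ is $O(R|e_1|^{4-i}|e_2|^i)$. The first two coefficients
are integers of size $O(R|e_1|^2)$. They are not both zero, because the
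discriminant is non-zero. Hence $|e_2|^2\ll|e_1|^{-2}\ll R$, and every
coefficient is $O(R^3)$. Finally, one of the substitutions
$V\mapsto V+jU$ with $0\le j\le4$ makes the leading coefficient
non-zero.
\end{proof}

Next we use the usual Kummer covers attached to a binary form, as in
\cite{DG}. Hypothesis M concerns curves over $\Q$, so we need rational
plane models of these covers with small coefficients.

\begin{proposition}\label{super}
Assume Hypothesis M and fix $n\ge3$. Let $g$ be an integral binary
quartic form with non-zero discriminant and leading coefficient
$g_0\ne0$, whose coefficients have absolute value at most $G$, where
$G\ge2$. If $g(u,v)=mz^n$ with $u,v$ coprime integers and $m,z$
positive integers, then
\[
\log\max\{|u|,|v|\}\ll_n\log(Gm).
\]
\end{proposition}

\begin{proof}
We may assume $v\ne0$. Let $\rho_1,\dots,\rho_4$ be the roots of the
monic integral polynomial $g_0^3g(T/g_0,1)$, and let $D$ be its
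discriminant. Let $\mathcal A=\Q[\rho]$ be the \'etale algebra it
defines. For $\xi\in\mathcal A$, write $\xi_i$ for its image under
$\rho\mapsto\rho_i$.

The element $\alpha=g_0u-\rho v$ has norm $g_0^3mz^n$. Its four images
are pairwise coprime away from $g_0D$, and the splitting field is
unramified away from $D$. In each field factor $k$ of $\mathcal A$ we
can therefore write $(\alpha)=\fa\fb^n$, where $\fa$ is an integral
ideal dividing $(g_0Dm)^n$.

Define $R>0$ by $R^{[k:\Q]}=|D_k|^{n/2}\mathrm N\fa$, and note that
$|D_k|\le|D|$. The product of the numbers $(R/|\sigma\alpha|)^{1/n}$,
over all embeddings $\sigma$ of $k$, is $|D_k|^{1/2}/\mathrm N\fb$. By
Minkowski's theorem there is a non-zero $\gamma\in\fb^{-1}$ with
$|\sigma\gamma|\le(R/|\sigma\alpha|)^{1/n}$ for all $\sigma$. Then
$\alpha\gamma^n$ is an algebraic integer whose conjugates have absolute
value at most $R$. Collecting the factors $k$, we find
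$\delta,\xi\in\mathcal A^*$ with
\begin{equation}\label{delta}
g_0u-\rho v=\delta\xi^n,\qquad h(\delta_i)\ll_n\log(Gm).
\end{equation}

Let $U$ be an indeterminate and choose $y_i$ with
$y_i^n=(U-\rho_i)/\delta_i$. The extension of $\Qbar(U)$ generated by
the $y_i$ has Galois group $\mu_n^4$. Let $\mathcal F$ be the subfield
generated over $\Qbar(U)$ by the ratios $y_i/y_j$. It has degree $n^3$,
has ramification index $n$ above each $\rho_i$, and is unramified
elsewhere. Its genus is therefore $1+n^2(n-2)\ge2$.

We claim that $\mathcal F=\Qbar(U,W)$, where
$W=\sum\rho_iy_i/\sum y_i$. Indeed, if $(\z_i)\in\mu_n^4$ fixes $W$,
then
\[
\sum_{i<j}(\rho_i-\rho_j)(\z_i-\z_j)y_iy_j=0.
\]
The six products $y_iy_j$ belong to distinct characters of $\mu_n^4$,
so they are linearly independent. Hence the $\z_i$ are all equal, which
proves the claim.

Define $\Phi$ by
\[
\Phi(Y_1^n,\dots,Y_4^n)=\prod_{\z_1,\z_2,\z_3\in\mu_n}
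(\z_1Y_1+\z_2Y_2+\z_3Y_3+Y_4).
\]
It is an integral form of degree $n^2$. It is symmetric, since
exchanging $Y_1$ and $Y_4$ multiplies the product by
$(-1)^{(n-1)n^2}=1$. Put
\[
F_0(U,V)=\Phi\Bigl(\bigl((V-\rho_i)^n(U-\rho_i)/\delta_i\bigr)_{1\le i\le4}\Bigr).
\]
By symmetry $F_0$ has rational coefficients. Its degree is at most
$n^2(n+1)$, and by \eqref{delta} its coefficients have height
$O_n(\log(Gm))$.

As a polynomial in $V$, the roots of $F_0$ are the $n^3$ conjugates of
$W$, and its leading coefficient is
$\Lambda(U)=\Phi(y_1^n,\dots,y_4^n)\ne0$. Divide $F_0$ by its content in
$\Q[U]$, which is a factor of $\Lambda$. This leaves an absolutely
irreducible $F\in\Q[U,V]$ with function field $\mathcal F$. Scale $F$ so
that one coefficient is $1$. By Gelfond's inequality for the height of
a factor \cite[\S1.6]{BG}, its coefficients have height
$O_n(\log(Gm))$.

It is enough to show that $t=g_0u/v$ has height $O_n(\log(Gm))$. This
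is clear if $\Lambda(t)=0$, so suppose otherwise. By \eqref{delta} we
have $(t-\rho_i)/\delta_i=\xi_i^n/v$. Thus
$\Phi(\xi_1^n,\dots,\xi_4^n)=v^{n^2}\Lambda(t)\ne0$, and in particular
$\sum\xi_i\ne0$. The rational number $w=\sum\rho_i\xi_i/\sum\xi_i$
satisfies $\sum(w-\rho_i)\xi_i=0$, so $F_0(t,w)=0$. The content does
not vanish at $t$, so $F(t,w)=0$. Hypothesis M now bounds $h(t)$.
\end{proof}

\subsection{Uniformity}
We first remove the dependence on the exponent. The next statement does
not require minimality. Its case $b=z=1$ is the Hall--Lang conjecture
on the size of integral points.

\begin{proposition}\label{allf}
Assume Hypothesis M. For every equation \eqref{weier}, every solution
of \eqref{main} with $f\ge2$ satisfies $h(P)\ll\log(bH)$.
\end{proposition}

\begin{proof}
We may suppose that $f=\ell$ is prime. Lemma \ref{quartic} gives
$g(u,v)=b^2z^{2\ell}$. Proposition \ref{super} with $n=2\ell$ then
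gives
\[
h(P)\le\kappa_\ell\log(bH),
\]
where $\kappa_\ell$ depends only on $\ell$. This deals with the
finitely many primes $\ell\le\max\{2,\kappa_2\}$.

For larger $\ell$, write $B_P=(bz)(z^{(\ell-1)/2})^2$ and use the bound
for the exponent $2$, with $bz$ in place of $b$. Since
$2\ell\log z\le2\log B_P\le h(P)+2\log6$, we find
\[
h(P)\le\kappa_2\log(bH)+\kappa_2\log z
\le\kappa_2\log(bH)+\tfrac12h(P)+\log6.
\]
The result follows on rearranging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We begin by deducing \eqref{szpiro}. The principle that effective forms
of Mordell's conjecture imply such inequalities is due to Moret-Bailly
\cite{MB}. Write $1728\Delta=Dw^6$ with $D$ free of sixth powers, so
that $|D|\le(6N)^5$. The point $P_1=(c_4/w^2,c_6/w^3)$ lies on
$y^2=x^3-D$, and $B_{P_1}$ divides $w$. So the squarefree part of
$B_{P_1}$ is at most $6N$. Proposition \ref{allf} with $f=2$ gives
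$h(c_4/w^2)\ll\log N$. Therefore
\[
h(c_4^3/\Delta)=h\bigl(1728(c_4/w^2)^3/D\bigr)\ll\log N.
\]

No prime $p$ satisfies $p^{24}\mid\gcd(c_4^3,\Delta)$. For otherwise
$p^8\mid c_4$ and $p^{12}\mid c_6$, and rescaling \eqref{short} gives an
integral equation of discriminant $6^{12}\Delta/p^{24}$, contrary to
minimality at $p$. Thus $\gcd(c_4^3,\Delta)\le N^{24}$. Hence both
$|c_4|^3$ and $|\Delta|$ are at most $N^{O(1)}$, which proves
\eqref{szpiro}.

By Proposition \ref{allf} and \eqref{diff}, every solution of
\eqref{main} satisfies $\hh(P)\ll\log(bH)$. Statements (1) and (2) now
follow from Lemma \ref{packing}. If $P$ has infinite order and $B_{nP}$
is a perfect power, the same lemma gives
\[
n^2\log H\ll n^2\hh(P)=\hh(nP)\ll\log H,
\]
and this proves (3).
\end{proof}

\section{The subgroup $2E(\Q)$}\label{secdoubles}

For the double of a rational point there is a three-term identity over
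$\Q$, namely the syzygy of the $2$-division cubic. Frey curves attached
to division polynomials were applied to perfect powers in \cite{Rey}.
We keep the notation of \S\ref{heights}. Let $Q\in E(\Q)$ with $2Q\ne O$,
and write $Q=(A/B^2,C/B^3)$ on \eqref{short}. Let $C^*(Q)$ be the
largest divisor of $|C|$ prime to $6\Delta$.

The duplication formula reads
\[
X(2Q)=\frac{A^4-2k_4A^2B^4-8k_6AB^6+k_4^2B^8}{4B^2C^2},
\]
and only primes dividing $6\Delta$ can cancel in this fraction. Also
$\gcd(B,C)=1$. Hence, for a prime $p\nmid6\Delta$,
\begin{equation}\label{dup}
p\mid C^*(Q)\iff p\mid B_{2Q}\text{ and }p\nmid B_Q,
\end{equation}
and such a prime has the same multiplicity in $C^*(Q)$ as in $B_{2Q}$.

\begin{lemma}\label{radical}
Assume the $abc$ inequality over $\Q$. Then
\begin{align*}
\log C^*(Q)&\le\tfrac32\hh(Q)+O(\log H),\\
\log\rad C^*(Q)&\ge\tfrac{31}{32}\hh(Q)-O(\log H).
\end{align*}
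\end{lemma}

\begin{proof}
Put $T=\max\{|A|,B^2\}$. By \eqref{diff} we may replace $\hh(Q)$ by
$\log T$. Put $D=-4k_4^3-27k_6^2$, whose prime factors divide
$6\Delta$. The forms
\begin{align*}
F&=U^3+k_4UV^2+k_6V^3,\\
F_2&=-3k_4U^2-9k_6UV+k_4^2V^2,\\
F_3&=27k_6U^3-18k_4^2U^2V-27k_4k_6UV^2-(2k_4^3+27k_6^2)V^3
\end{align*}
satisfy
\begin{equation}\label{syzygy}
4F_2^3=F_3^2+27DF^2.
\end{equation}
We evaluate them at $(A,B^2)$. Then $F=C^2\ne0$, which gives the first
inequality.

If $F_2$ or $F_3$ vanishes at $(A,B^2)$, then $T\le H^{O(1)}$ and the
second inequality is trivial. Suppose neither does. The cubic $F$ has
distinct roots, so it is coprime to its Hessian $F_2$. The resultant
identities then give
\[
\gcd(F,F_2)\le H^{O(1)},\qquad
\max\{|F_2|^3,F^2\}\ge H^{-O(1)}T^6.
\]
In particular, the three terms of \eqref{syzygy} have greatest common
divisor at most $H^{O(1)}$. Divide by it, and note that
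$|F_2F_3|\le H^{O(1)}T^5$. The $abc$ inequality with
$\varepsilon=1/200$ gives
\[
6\log T\le(1+\varepsilon)\bigl(5\log T+\log\rad C^*(Q)\bigr)+O(\log H).
\]
This suffices, because $6/(1+\varepsilon)-5>31/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubles}]
The $abc$ inequality implies that $H\ll_\varepsilon N^{6+\varepsilon}$
for minimal equations \cite[\S12.5]{BG}. So Lemma \ref{packing} is
available.

Suppose that $P=2Q\ne O$ and that $B_P$ is powerful. Then $C^*(Q)$ is
powerful, so $(\rad C^*(Q))^2\le C^*(Q)$. Lemma \ref{radical} gives
\[
\tfrac{31}{16}\hh(Q)\le\tfrac32\hh(Q)+O(\log H).
\]
Thus $\hh(P)\ll\log H$, and (1) follows from Lemma \ref{packing}.

For (2), let $n=2m$ and suppose that no prime has the stated property.
Let $p$ divide $C^*(mP)$ exactly once. Then $p$ divides $B_{nP}$
exactly once, so it divides some earlier term. The order of $P$ modulo
$p$ is therefore a proper divisor of $n$, and $p\mid B_{(n/q)P}$ for
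some prime $q\mid n$. By \eqref{dup} we have $p\nmid B_{mP}$. So $q$ is
odd and $p\nmid B_{(m/q)P}$, and \eqref{dup} shows that
$p\mid C^*((m/q)P)$. Consequently
\[
\bigl(\rad C^*(mP)\bigr)^2\le C^*(mP)\prod_qC^*((m/q)P),
\]
where $q$ runs over the odd primes dividing $m$. Since
$1+\sum_qq^{-2}<\pi^2/8<5/4$, Lemma \ref{radical} gives
\[
\tfrac{31}{16}m^2\hh(P)\le\tfrac{15}{8}m^2\hh(P)
+O\bigl((1+\omega(m))\log H\bigr).
\]
By Lemma \ref{packing} we have $\hh(P)\gg\log H$. Hence
$m^2\ll1+\omega(m)$, which bounds $n$ absolutely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} A. Alfaraj, \emph{On the finiteness of perfect powers in
elliptic divisibility sequences}, arXiv:2112.09758.

\bibitem{Asi} V. Asiryan, \emph{An explicit conditional height bound
for perfect cuboids}, arXiv:2612.17510.

\bibitem{BSD} B. J. Birch and H. P. F. Swinnerton-Dyer, \emph{Notes on
elliptic curves. I}, J. Reine Angew. Math. \textbf{212} (1963), 7--25.

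\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine
Geometry}, Cambridge University Press, 2006.

\bibitem{BK} A. Brumer and K. Kramer, \emph{The rank of elliptic
curves}, Duke Math. J. \textbf{44} (1977), 715--743.

\bibitem{CR} G. Cornelissen and J. Reynolds, \emph{The perfect power
problem for elliptic curves over function fields}, arXiv:1411.7787.

\bibitem{CZ} G. Cornelissen and K. Zahidi, \emph{Elliptic divisibility
sequences and undecidable problems about rational points}, J. Reine
Angew. Math. \textbf{613} (2007), 1--33.

\bibitem{DG} H. Darmon and A. Granville, \emph{On the equations
$z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27}
(1995), 513--543.

\bibitem{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in
Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{ERS} G. Everest, J. Reynolds and S. Stevens, \emph{Rational
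points on elliptic curves}, arXiv:math/0606003; published as \emph{On
the denominators of rational points on elliptic curves}, Bull. London
Math. Soc. \textbf{39} (2007), 762--770.

\bibitem{H10} \emph{Hilbert's tenth problem over number fields},
preprint, arXiv:2612.08971.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{The canonical height
and integral points on elliptic curves}, Invent. Math. \textbf{93}
(1988), 419--450.

\bibitem{Kuh} L. K\"uhne, \emph{Equidistribution in families of abelian
varieties and uniformity}, arXiv:2101.10272.

\bibitem{MB} L. Moret-Bailly, \emph{Hauteurs et classes de Chern sur
les surfaces arithm\'etiques}, Ast\'erisque \textbf{183} (1990), 37--58.

\bibitem{NS} M. Nowroozi and S. Siksek, \emph{Perfect powers in
elliptic divisibility sequences}, arXiv:2312.08997.

\bibitem{OAI} OpenAI, preprint on the $abc$ conjecture (2026),
Theorem B, as quoted in \cite[\S5]{H10}.

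\bibitem{PS} B. Poonen and E. F. Schaefer, \emph{Explicit descent for
Jacobians of cyclic covers of the projective line}, J. Reine Angew.
Math. \textbf{488} (1997), 141--188.

\bibitem{Rey} J. Reynolds, \emph{Perfect powers in elliptic
divisibility sequences}, J. Number Theory \textbf{132} (2012),
998--1015.

\bibitem{AEC} J. H. Silverman, \emph{The Arithmetic of Elliptic
Curves}, second edition, Springer, 2009.

\bibitem{SilW} J. H. Silverman, \emph{Wieferich's criterion and the
$abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{SilD} J. H. Silverman, \emph{The difference between the Weil
height and the canonical height on elliptic curves}, Math. Comp.
\textbf{55} (1990), 723--743.

\bibitem{YYZ} J. Yu, X. Yuan and S. Zhou, \emph{Quantitativity on the
number of rational points in the Mordell conjecture}, arXiv:2602.01820.

\end{thebibliography}

\end{document}
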